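\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theon}{Theorem}
\newtheorem{corol}[theon]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\fA{{\mathfrak A}}
\def\fS{{\mathfrak S}}
\def\rH{{\mathrm H}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\Cr{\mathrm{Cr}}

\begin{document}

\title[Murphy's law for linearizability]{Murphy's law for linearizability in Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every nonempty family of subgroups of a finite group, closed under conjugation and under passage to subgroups, is the family of (stably) linearizable subgroups for some action on a rational variety. The action can be taken to be an equivariant retract of a linear action, with stably permutation Picard group. We prove a similar universality theorem for the conjugacy problem.
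\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

An embedding of a finite group $G$ into the Cremona group $\Cr_n=\mathrm{Bir}(\bP^n_{\bC})$ comes from a faithful action of $G$ on a smooth projective rational variety $X$. The basic question about such an action is which subgroups of $G$ are linearizable, or stably linearizable. Cheltsov, Tschinkel, and Zhang answered it for the Segre cubic \cite{CTZ}. There, a subgroup of $\fS_6$ is linearizable if and only if the Picard group of the standard resolution is a stably permutation module for it, and this can be tested on a Sylow $2$-subgroup. Lattice conditions also govern stable linearizability for many actions on tori \cite{HT} and on rational surfaces \cite{Pro,TZ}.

This raises two general questions.
\begin{itemize}
\item Is there an induction principle, reducing the stable linearizability of $G$ to that of its Sylow, hyperelementary, solvable, or at least proper subgroups?
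\item Is an action stably linearizable once the obstructions coming from the Picard lattice, from cohomology, from zero-cycles, and from $R$-equivalence all vanish?
\end{itemize}

We show that no such principle holds for any nontrivial finite group, even among actions for which all these obstructions vanish. By a \emph{family} we mean a nonempty set of subgroups of $G$ closed under conjugation and under passage to subgroups. For any action on a rational variety, the linearizable subgroups form a family. We call an action \emph{retract linearizable} if it is, birationally, an equivariant retract of a representation.

\begin{theon}
\label{theo:lin}
Let $\cF$ be a family of subgroups of a finite group $G$. In every sufficiently large dimension there is a smooth projective rational variety $X$, with a faithful $G$-action, such that:
\begin{enumerate}
\item the action of every $H\in\cF$ is linearizable;
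\item the action of every subgroup $H\notin\cF$ is not stably linearizable;
\item the $G$-action is retract linearizable, and $\Pic(X)$ is a stably permutation $G$-module.
\end{enumerate}
Moreover, there is a continuum of such $X$ that are pairwise not stably $H$-birational for every $H\notin\cF$.
\end{theon}

By (3), all twists of $X$ by $G$-torsors are retract rational. So $X$ is $G$-unirational, it has an equivariant integral decomposition of the diagonal \cite[Section 4]{KT}, and $R$-equivalence is trivial on all its twists.

The same freedom holds for the conjugacy problem, starting from any action. A \emph{pattern} on a finite set $I$ assigns to each subgroup $H\subseteq G$ an equivalence relation $\approx_H$ on $I$, such that
\begin{itemize}
\item conjugate subgroups have the same relation;
\item $i\approx_H j$ implies $i\approx_{H'}j$ for all $H'\subseteq H$;
\item all elements of $I$ are equivalent for the trivial subgroup.
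\end{itemize}
Finitely many embeddings $G\hookrightarrow\Cr_n$ define a pattern, by conjugacy of their restrictions. Every pattern arises in this way.

\begin{theon}
\label{theo:conj}
Let $Y$ be a variety with a faithful $G$-action, and fix a pattern on $I=\{0,\dots,e\}$. Then there are an integer $N$ and $G$-varieties $X_0=Y\times\bP^N,X_1,\dots,X_e$ such that:
\begin{enumerate}
\item if $i\approx_H j$, then $X_i$ and $X_j$ are $H$-birational;
\item otherwise they are not stably $H$-birational, and even the quotients $X_i/H$ and $X_j/H$ are not stably birational;
\item each $X_i$ is a $G$-retract of the product of $Y$ with an affine space.
\end{enumerate}
\end{theon}

We single out two special cases.

\begin{corol}
\label{corol:main}
\begin{enumerate}
\item Every nontrivial finite group has an embedding into some $\Cr_n$ that is retract linearizable and linearizable on all proper subgroups, but not stably linearizable.
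\item For every family $\cF$ of subgroups of a finite abelian group $G$, there is a rational $G$-variety $X$ such that $X/H$ is rational for $H\in\cF$, and is retract rational but not stably rational for $H\notin\cF$.
\end{enumerate}
\end{corol}

The proof joins two fibrations with rational total spaces. The fibers of the first are intersections of quadrics, whose rationality is controlled by $\cF$. The fibers of the second are tori that are retract rational but not stably rational. We link the two bases by an equation that is linear in a parameter from each side. The resulting variety is rational, or retract rational, as soon as \emph{one} of the two generic fibers is. On the other hand, its motivic volume contains the product of the defects of the two fibrations, and we show that this product is nonzero.

Several earlier results are related. Stable rationality of tori is not detected on Sylow subgroups, see \cite{LB,Endo}; this gives isolated examples for special groups, with an obstruction in the Picard lattice. Scavia \cite{Sca} showed that versality is not detected on Sylow subgroups. Without group actions, complex varieties that are retract rational but not stably rational were found in \cite{RR}. Fiammengo and L\"uders \cite{FL} constructed rationally connected varieties that have a decomposition of the diagonal but are not retract rational, and they report an independent example of Ottem based on the motivic volume. We use the volume of Nicaise and Shinder \cite{NS} in the manner of Nicaise and Ottem \cite{NO}, and the comparison with a constant family follows Shinder \cite{Sh}. The ingredients taken from the theory of quadrics and of tori are classical. The new element is the way of joining the two fibrations, which keeps the variety rational and prescribes the behavior of every subgroup.

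The method has limits. The examples have transcendental coefficients and large dimension; for $G=C_2$, with no attempt at economy, they lie in $\Cr_{256}$. They do not decide the remaining cases in $\Cr_2$ and $\Cr_3$. Also, their linearizable and stably linearizable subgroups coincide, so we do not determine which pairs of distinct families can occur.

Section~\ref{sect:gen} collects the tools we need. The two fibrations are described in Sections~\ref{sect:quad} and~\ref{sect:tori}, and joined in Section~\ref{sect:join}. Section~\ref{sect:degen} contains the degeneration argument, and Section~\ref{sect:proofs} deduces the theorems.

\section{Background}
\label{sect:gen}

All fields have characteristic zero. A $G$-variety is an irreducible complex variety with a faithful action of $G$. The group acts trivially on auxiliary factors $\bP^N$ and $\bA^N$.

\subsection*{Linearizability}

Two $G$-varieties are \emph{stably $G$-birational} if they become $G$-birational after multiplication by projective spaces. Their quotients are then stably birational. An action is \emph{(stably) linearizable} if it is (stably) $G$-birational to the action on $\bP(V)$, for a representation $V$. By the no-name lemma, all faithful actions of the latter kind are stably $G$-birational to one another.

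We say that $X$ is a \emph{$G$-retract} of $X'$ if there are equivariant rational maps $X\dashrightarrow X'\dashrightarrow X$ whose composition is defined and is the identity. Retract rationality over a field is defined in the same way, with no group and with $X'$ an affine space.

Let $Y$ be a $G$-variety, and put
$$
L=\bC(Y),\qquad K=L^G.
$$
For a geometrically integral $K$-variety $\cX$, the group $G$ acts on the field $L(\cX)$ through $L$. We call a smooth projective equivariant model $X$ of this field the $G$-variety \emph{associated} with $\cX$. The following is immediate from the definitions.

\begin{lemm}
\label{lemm:dict}
We have $\bC(X/H)=L^H(\cX)$ for all $H\subseteq G$. If $\cX$ and $\cX'$ are birational over $L^H$, then the associated varieties are $H$-birational. If $\cX$ is retract rational over $K$, then $X$ is a $G$-retract of $Y\times\bA^j$ for some $j$.
\end{lemm}

\subsection*{Obstructions}

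Let $p$ be a prime. For a smooth projective geometrically unirational variety $E$ over a field $\kappa$, consider the conditions:
\begin{itemize}
\item[{\bf(P)}] $E(\kappa)\neq\emptyset$;
\item[{\bf(SP$_p$)}] over some finite Galois extension of $\kappa$ of degree prime to $p$, the Galois module $\Pic(E_{\bar\kappa})$ is stably permutation.
\end{itemize}
Both are stable birational invariants over $\kappa$. For the first, this is the Lang--Nishimura lemma. The second holds because the geometric Picard group is a stable birational invariant up to permutation summands. Both are also preserved by conjugation by automorphisms of $\kappa$.

\begin{lemm}
\label{lemm:mrc}
Let $E$ and $E'$ be smooth projective complex varieties with surjective morphisms to a nonuniruled variety $\Sigma$, and with geometrically unirational generic fibers. Suppose that $E$ and $E'$ are stably birational over $\bC$. Then each of {\bf(P)} and {\bf(SP$_p$)} holds for one generic fiber if and only if it holds for the other.
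\end{lemm}

\begin{proof}
The maps from $E\times\bP^i$ and $E'\times\bP^j$ to $\Sigma$ are maximal rationally connected fibrations \cite[IV.5]{Kol}. A birational map between these products therefore induces an automorphism of $\bC(\Sigma)$, and one generic fiber is stably birational to a conjugate of the other.
\end{proof}

\subsection*{Specialization}

Write $[W]$ for the class of a complex variety in the free abelian group on stable birational types. We need the following case of the formula for the motivic volume.

\begin{theo}[{\cite{NS}, \cite[Section 3]{NO}}]
\label{theo:vol}
Let $\Phi_0,\Psi$ be sections of a line bundle on a smooth projective complex variety, such that $\mathrm{div}(\Phi_0)+\mathrm{div}(\Psi)$ is a reduced simple normal crossings divisor. Write $\mathrm{div}(\Phi_0)=D_1+\dots+D_j$, and assume that all $D_J=\bigcap_{i\in J}D_i$ are irreducible. Suppose that, over the field $\bC\{\!\{t\}\!\}$ of Puiseux series, the hypersurface $\Phi_0+t\Psi=0$ is smooth, irreducible, and stably birational to the base change of a complex variety $W$. Then
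$$
[W]=\sum_{J\neq\emptyset}(-1)^{|J|-1}[D_J].
$$
\end{theo}

We also use Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jou}: if an irreducible variety maps to a projective space with image of dimension at least two, then the preimage of a general hyperplane is irreducible.

\section{Intersections of quadrics}
\label{sect:quad}

Fix a field $K\supseteq\bC$ and a monic separable polynomial $P\in K[x]$ of positive degree. Put
$$
m=\deg(P)+2,\qquad r=\binom m2.
$$
Introduce independent variables $c$ and
$$
a=(\pi_1,\dots,\pi_r,A_1,\dots,A_r),
$$
where each $\pi_j$ is a scalar and each $A_j$ is an $r\times r$ matrix. Let $\theta$ be the companion matrix of $P(x)(x^2-c)$, and let
$$
q\colon\bA^m\to\bA^r,\qquad q(u)=u\wedge\theta u.
$$
The nonzero vectors with $q(u)=0$ are the eigenvectors of $\theta$.

Let $\cQ$ be the $K$-scheme of all $(a,c,u_1,\dots,u_r)$, with $u_j\in\bA^m$, satisfying $\pi_1q(u_1)\neq0$ and
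\begin{equation}
\label{eqn:quad}
\sum_{j=1}^r\pi_jA_j\,q(u_j)=0.
\end{equation}
Forgetting $A_1$ makes $\cQ$ a bundle of affine spaces over a dense open subset of an affine space. Thus $\cQ$ is a smooth rational $K$-variety. The same argument applies after specializing $c$ to any value. We write
\begin{itemize}
\item $Q$ for the generic fiber of $\cQ$ over $K(a,c)$;
\item $Q^+$ for the generic fiber of $\cQ$ over $K(a)$.
\end{itemize}

The next lemma is an instance of the classical rationality construction for $r$ quadrics containing a $\bP^{r-1}$, see \cite[Section 2]{CTSSD}.

\begin{lemm}
\label{lemm:Qrat}
If $P$ has a root in an extension $F$ of $K$, then $Q$ is rational over $F(a,c)$, and $Q^+$ is rational over $F(a)$. In all cases, the smooth variety $Q^+$ has a $K(a)$-point.
\end{lemm}

\begin{proof}
Let $F'\supseteq K$ be a field, and specialize $c$ to an element $\gamma\in F'$ such that $P(x)(x^2-\gamma)$ is separable and has a root $\alpha\in F'$. We claim that the corresponding fiber of $\cQ$, over $F'(a)$, is rational.

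Let $\xi$ be an eigenvector of $\theta$ with eigenvalue $\alpha$, and let $U$ be the image of $\theta-\alpha$. Then $U$ is a $\theta$-stable complement to $\xi$, of dimension at least two, and $\theta-\alpha$ is invertible on it. Write $u_j=\lambda_j\xi+v_j$, with $v_j\in U$. Then
$$
q(u_j)=\lambda_j\,\xi\wedge(\theta-\alpha)v_j+q(v_j).
$$
Hence \eqref{eqn:quad} is a system of $r$ linear equations in $\lambda_1,\dots,\lambda_r$, whose matrix has the columns
$$
\pi_jA_j\big(\xi\wedge(\theta-\alpha)v_j\big).
$$
The vector $\xi\wedge(\theta-\alpha)v_j$ is nonzero when $v_j\neq0$, and the $A_j$ are generic. So the determinant is a nonzero polynomial in $v_1,\dots,v_r$. Moreover, $q(v_1)\neq0$ for general $v_1$, and this implies $q(u_1)\neq0$. Thus the fiber contains a nonempty open subset isomorphic to an open subset of $U^r$. It is integral, being a generic fiber of an integral scheme, and the claim follows.

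For the first assertion, take $F'=F(c)$ and $\gamma=c$. For the second, take $F'=K$ and a general $\gamma\in\bC$.
\end{proof}

In the opposite direction we use Springer's valuation argument.

\begin{lemm}
\label{lemm:Qpoint}
Let $\kappa\supseteq K(a,c)$ be a field with a valuation $\nu$ whose value group has the basis $\nu(\pi_1),\dots,\nu(\pi_r)$. Suppose that $\theta$ and all $A_j^{\pm1}$ have integral entries, and that $P(x)(x^2-c)$ has no root in the residue field. Then no smooth projective model of $Q_\kappa$ has a $\kappa$-point.
\end{lemm}

\begin{proof}
Such a model maps rationally to the projective scheme defined by \eqref{eqn:quad}. By the Lang--Nishimura lemma, it suffices to show that \eqref{eqn:quad} has no nonzero solution over $\kappa$.

For a vector $u$, let $\nu(u)$ be the minimum of the valuations of its coordinates. The reduction of $\theta$ has no eigenvector over the residue field, so $\nu(q(u))=2\nu(u)$. Hence, for $u_j\neq0$,
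$$
\nu\big(\pi_jA_jq(u_j)\big)=\nu(\pi_j)+2\nu(u_j).
$$
These values are pairwise distinct modulo $2$, so the sum cannot vanish.
\end{proof}

\section{Norm one tori}
\label{sect:tori}

Fix a prime $p\geq7$. Introduce variables $b=(b',b_p)$, with $b'=(b_1,\dots,b_{p-1})$, and put
$$
R(x)=x^p+b_1x^{p-1}+\dots+b_p.
$$
Let $\cT\subset\bA^{2p}$ be the variety of pairs $(b,y)$, where $y$ is a polynomial in $x$ of degree less than $p$ whose class modulo $R$ has norm one. It is smooth over $\bA^p$, by Euler's identity, and has the section $y=1$. We write
\begin{itemize}
\item $T$ for the generic fiber of $\cT$ over $\bC(b)$, a norm one torus;
\item $T^+$ for the generic fiber of $\cT$ over $\bC(b')$.
\end{itemize}
Tori are unirational, so $T$ and $T^+$ are unirational.

The variety $\cT$ is rational. Indeed, a general $y$ generates the algebra defined by $R$. Send $(R,y)$ to $(\chi,h)$, where $\chi$ is the characteristic polynomial of $y$, and $h$ is the polynomial of degree less than $p$ with $h(y)=x$ modulo $R$. This identifies $\cT$ birationally with the hyperplane $\chi(0)=-1$.

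We use the following known results.

\begin{theo}
\label{theo:tori}
\begin{enumerate}
\item The norm one torus of a field extension of prime degree is retract rational \cite[Proposition 9.1]{CTS}.
\item If the degree is a prime $p\geq7$ and the Galois closure has group $\fA_p$ or $\fS_p$, then this torus is not stably rational \cite[Section 4]{Endo}.
\item A torus is stably rational if and only if the geometric Picard group of a smooth projective model is a stably permutation module \cite[Section 4]{Vos}.
\end{enumerate}
\end{theo}

\begin{lemm}
\label{lemm:units}
Let $S$ be a smooth variety over an algebraically closed field $k\supseteq\bC$, with a morphism to $\bA^p$. Suppose that $R$ has Galois group $\fS_p$ over $k(S)$, and has at least two distinct roots at every point of $S$. Put $U=\cT\times_{\bA^p}S$. Then $k[U]^\times=k[S]^\times$, and $\Pic(S)\to\Pic(U)$ is surjective.
\end{lemm}

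\begin{proof}
If $R=\prod_i(x-\alpha_i)^{m_i}$ at a geometric point of $S$, then the fiber of $U$ is given by $\prod_i y(\alpha_i)^{m_i}=1$. The $y(\alpha_i)$ are independent linear forms in $y$. The $m_i$ have no common factor, since there are at least two of them and their sum is $p$. So $U\to S$ is smooth and surjective, with geometrically integral fibers.

The generic fiber is a torus with character lattice $J=\bZ^p/\bZ$. Its units modulo $k(S)^\times$ form the group $J^{\fS_p}=0$, and its Picard group is
$$
\rH^1(\fS_p,J)=\ker\big(\Hom(\fS_p,\bQ/\bZ)\to\Hom(\fS_{p-1},\bQ/\bZ)\big)=0.
$$
Both assertions follow.
\end{proof}

\begin{coro}
\label{coro:Tplus}
The geometric Picard group of a smooth compactification of $T^+$ is a permutation module.
\end{coro}

\begin{proof}
Apply Lemma~\ref{lemm:units} to the $b_p$-line over $\overline{\bC(b')}$. Its hypotheses hold because a generic polynomial of degree $p$ has only simple branching over $\bA^1$, and monodromy group $\fS_p$. Thus $T^+$ has, geometrically, constant units and trivial Picard group. The boundary divisors of the compactification then form a basis of its geometric Picard group.
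\end{proof}

\section{Joining the two fibrations}
\label{sect:join}

Return to a $G$-variety $Y$ of dimension $n$, with $L=\bC(Y)$ and $K=L^G$. Fix
\begin{itemize}
\item a transcendence basis $z=(z_1,\dots,z_n)$ of $K$ over $\bC$;
\item a polynomial $P\in K[x]$ as in Section~\ref{sect:quad}, with a root in $L$;
\item a prime $p\geq7$ not dividing $|G|$.
\end{itemize}
Introduce further variables $s_1,s_2,\tau_1,\tau_2$. We regard
$$
w_1=(z,a,s_1),\qquad w_2=(b',s_2)
$$
as affine coordinates on $\bP^\ell$ and on $\bP^p$, where $\ell=n+r+r^3+1$. Fix an integer $d>\max(\ell,p)+1$, and consider
\begin{equation}
\label{eqn:Phi}
\Phi=\phi_{11}\,\tau_1\tau_2+\phi_{10}\,\tau_1+\phi_{01}\,\tau_2+\phi_{00},
\end{equation}
where the $\phi_{ij}\in\bC[w_1,w_2]$ have degree at most $d$ in each of $w_1$ and $w_2$, and $\phi_{11}\phi_{00}\neq\phi_{10}\phi_{01}$.

The equation $\Phi=0$ expresses $\tau_2$ as a fractional linear function of $\tau_1$ over $K(a,b',s_1,s_2)$. It thus defines a field
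$$
M=K(a,b',s_1,s_2)(\tau_1)=K(a,b',s_1,s_2)(\tau_2).
$$
In this field put
$$
c=s_1-\tau_1,\qquad b_p=s_2-\tau_2.
$$
Then
\begin{equation}
\label{eqn:two}
M=K(a,c)(b',s_1,s_2)=K(b)(a,s_1,s_2),
\end{equation}
and both presentations are purely transcendental. In particular, $Q$ and $T$ can be viewed over $M$. We let $\cX_\Phi$ be a smooth $K$-variety with function field
$$
K(\cX_\Phi)=M(Q\times T).
$$
Its dimension is $r^3+rm+2p+1$. Let $X_\Phi$ be the associated $G$-variety.

\begin{prop}
\label{prop:rat}
The variety $\cX_\Phi$ is retract rational over $K$. It is rational over every extension $F$ of $K$ in which $P$ has a root.
\end{prop}

\begin{proof}
By \eqref{eqn:two},
$$
M(Q)=K(\cQ)(b',s_1,s_2),\qquad M(T)=K(\cT)(a,s_1,s_2).
$$
Both fields are purely transcendental over $K$, since $\cQ$ and $\cT$ are rational. Over the first, $K(\cX_\Phi)$ is the function field of $T$, which is retract rational by Theorem~\ref{theo:tori}. Over the second, it is the function field of $Q$, which becomes rational after extending $K$ to $F$, by Lemma~\ref{lemm:Qrat}.
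\end{proof}

\begin{prop}
\label{prop:SP}
If the action on $Y$ is linearizable, then $\Pic(X_\Phi)$ is a stably permutation $G$-module.
\end{prop}

\begin{proof}
Let $\bar S$ be the $G$-variety associated with a $K$-variety whose function field is $M(Q)$. This field is purely transcendental over $K$. So the action on $\bar S$ is linearizable, and $\Pic(\bar S)$ is stably permutation. By \eqref{eqn:two} and Lemma~\ref{lemm:Qrat}, $\bC(\bar S)$ is purely transcendental over $L(b)$, so $R$ has Galois group $\fS_p$ over it.

Choose an invariant dense open $S\subset\bar S$ with $\Pic(S)=0$, on which $b$ is regular and $R$ is separable. Let $U=\cT\times_{\bA^p}S$. We may assume that $X_\Phi$ is an equivariant compactification of $U$ with a morphism $\varphi\colon X_\Phi\to\bar S$. Let $\Delta_S$ and $\Delta_U$ be the permutation modules spanned by the boundary divisors of $S$ and of $U$. By Lemma~\ref{lemm:units}, $\Pic(\bar S)$ and $\Pic(X_\Phi)$ are the quotients of $\Delta_S$ and $\Delta_U$ by the same group $\bC[S]^\times/\bC^\times$, compatibly with $\varphi^*\colon\Delta_S\to\Delta_U$.

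The section $y=1$ extends over the generic point of each boundary divisor $D$ of $S$. There it meets exactly one component of $\varphi^*D$. This component dominates $D$ and has multiplicity one. Hence $\Delta_U=\varphi^*\Delta_S\oplus\Delta'$, where $\Delta'$ is the permutation module spanned by the boundary divisors not selected in this way. Therefore $\Pic(X_\Phi)\simeq\Pic(\bar S)\oplus\Delta'$.
\end{proof}

\section{Degeneration}
\label{sect:degen}

We keep the notation of Section~\ref{sect:join}. The factor $\cW$ in the next statement is needed only for Theorem~\ref{theo:conj}; for Theorem~\ref{theo:lin} it is a point.

\begin{prop}
\label{prop:main}
Let $\cW$ be a smooth $K$-variety that has a $K$-point and is rational over $L$. Let $k\subset\bC$ be a countable algebraically closed field over which $Y$, the $G$-action, $z$, $P$, and $\cW$ are defined. Suppose that the coefficients of $\Phi$ are algebraically independent over $k$.

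Let $H\subseteq G$ be a subgroup such that $P$ has no root in $F=L^H$. Then a complex variety with function field $F(\cX_\Phi\times\cW)$ is not stably birational to any variety defined over $k$.
\end{prop}

\begin{proof}
\emph{Step 1: compactification.}
Choose smooth projective varieties $Z_1'$ and $Z_2'$, defined over $k$, with complex function fields $F(\cQ\times\cW)$ and $\bC(\cT)$, such that
$$
(z,a,c)\colon Z_1'\to\bP^\ell,\qquad (b',b_p)\colon Z_2'\to\bP^p
$$
are morphisms. Translations of an affine space extend to automorphisms of projective space. Hence
$$
w_1=(z,a,c+\tau_1),\qquad w_2=(b',b_p+\tau_2)
$$
define morphisms $Z_1'\times\bA^1\to\bP^\ell$ and $Z_2'\times\bA^1\to\bP^p$. Modifying $Z_i'\times\bP^1$ over $\tau_i=\infty$ only, we obtain a smooth projective variety $Z_i$ on which $w_i$ is a morphism. Its fiber over $\tau_i=0$ is the smooth irreducible divisor $Z_i'$.

Put $Z=Z_1\times Z_2$. We have a surjective morphism
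$$
(w_1,w_2,\tau_1,\tau_2)\colon Z\to\bP^\ell\times\bP^p\times\bP^1\times\bP^1,
$$
defined over $k$, and $\Phi$ is a $k$-generic form of multidegree $(d,d,1,1)$. By Bertini's theorems, its zero locus $Z_\Phi\subset Z$ is smooth and irreducible. By construction, its function field is $F(\cX_\Phi\times\cW)$.

\medskip
\noindent
\emph{Step 2: the volume.}
Let $f(w_1,w_2)$ be a very general complex form of bidegree $(d,d)$, and $\Psi$ a very general complex form of multidegree $(d,d,1,1)$. The divisor of $\tau_1\tau_2f$ on $Z$ has three components,
$$
D_1=Z_1'\times Z_2,\qquad D_2=Z_1\times Z_2',\qquad E=\{f=0\}.
$$
Put
$$
Z'=D_1\cap D_2,\qquad E_1=E\cap D_1,\qquad E_2=E\cap D_2,\qquad E_{12}=E\cap Z'.
$$
Each of $Z,D_1,D_2,Z'$ maps onto $\bP^\ell\times\bP^p$. So all these strata are smooth and irreducible, and $D_1+D_2+E+\mathrm{div}(\Psi)$ has simple normal crossings.

Suppose that $Z_\Phi$ is stably birational to a variety $W$ defined over $k$. This then holds already over the algebraic closure of the field generated by $k$ and the coefficients of $\Phi$. The coefficients of $\tau_1\tau_2f+t\Psi$ are also algebraically independent over $k$. Hence that algebraic closure has a $k$-embedding into $\bC\{\!\{t\}\!\}$ taking $\Phi$ to $\tau_1\tau_2f+t\Psi$. Since $[D_1]=[D_2]=[Z']$, Theorem~\ref{theo:vol} gives
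\begin{equation}
\label{eqn:vol}
[W]+[E_1]+[E_2]=[Z']+[E]+[E_{12}].
\end{equation}
We will show that neither $[Z']$ nor $[E]$ is equal to $[E_1]$ or to $[E_2]$. This contradicts \eqref{eqn:vol}, because $[W]$ can account for only one term on the right.

\medskip
\noindent
\emph{Step 3: the strata.}
Let $B_1$ be the normalization of $\bP^\ell$ in $F(a,s_1)$, and let $B=B_1\times\bP^p$. The morphism $Z\to\bP^\ell\times\bP^p$ factors through $B$. The hypersurface
$$
\Sigma=\{f=0\}\subset B
$$
is irreducible. It is finite over a smooth hypersurface with ample canonical class, by the choice of $d$, and so it is not uniruled. It dominates both factors of $B$, so the field $\kappa=\bC(\Sigma)$ contains $F(a,s_1)$ and $\bC(b',s_2)$.

The generic fibers of $E$, $E_1$, $E_2$ over $\Sigma$ are smooth projective models, over $\kappa$, of
\begin{equation}
\label{eqn:fibers}
Q^+\times\cW\times T^+,\qquad Q\times\cW\times T^+,\qquad Q^+\times\cW\times T,
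\end{equation}
respectively. Indeed, on a fiber of $Z\to B$ the parameters $c=s_1-\tau_1$ and $b_p=s_2-\tau_2$ vary freely, while $c=s_1$ on $D_1$, and $b_p=s_2$ on $D_2$.

The varieties \eqref{eqn:fibers} are geometrically unirational. So $\Sigma$ is the base of the maximal rationally connected fibration of each of $E,E_1,E_2$, and its dimension is $\ell+p-1>n$. On the other hand, $Z'$ is dominated by the product of $Y$ with a projective space, so the corresponding base for $Z'$ has dimension at most $n$. Thus $[Z']$ differs from $[E_1]$ and from $[E_2]$.

\medskip
\noindent
\emph{Step 4: $[E]\neq[E_1]$.}
Each of $Q^+$, $\cW$, $T^+$ has a smooth $\kappa$-point; for $Q^+$ this is Lemma~\ref{lemm:Qrat}. Hence the generic fiber of $E$ satisfies {\bf(P)}. By Lemma~\ref{lemm:mrc}, it suffices to show that the generic fiber of $E_1$ does not. For this we construct a valuation as in Lemma~\ref{lemm:Qpoint}.

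Let $Y^\circ$ be an affine model of $F$ on which the coefficients of $P$ are regular, and which is \'etale over the $z$-space. Then $B$ contains, as an open subset, the product of $Y^\circ$ with the affine space with coordinates $(a,s_1,b',s_2)$. In this open subset put
$$
\Lambda=\{\pi_1=\dots=\pi_r=0\},\qquad \Gamma=\Lambda\cap\Sigma.
$$
As $f$ is general, the intersection is transversal, and $\Gamma$ is irreducible and not contained in any of the hypersurfaces $\det(A_j)=0$.

The polynomial $P(x)(x^2-s_1)$ is separable and has no root in
$$
\bC(\Lambda)=F(A_1,\dots,A_r,s_1,b',s_2).
$$
Its irreducible factors define irreducible covers of $\Lambda$ of degree at least two. By Bertini's theorem, these remain irreducible and generically \'etale over $\Gamma$. So the polynomial has no root in $\bC(\Gamma)$.

The local ring of $\Sigma$ at the generic point of $\Gamma$ is regular, with parameters $\pi_1,\dots,\pi_r$. The associated lexicographic valuation of $\kappa$ has residue field $\bC(\Gamma)$, and satisfies the hypotheses of Lemma~\ref{lemm:Qpoint}.

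\medskip
\noindent
\emph{Step 5: $[E]\neq[E_2]$.}
Let $\kappa'$ be a compositum of $\kappa$ and $L$ over $F$. It is Galois over $\kappa$, of degree dividing $|H|$, and hence prime to $p$. Over $\kappa'$, both $Q^+$ and $\cW$ are rational. So, over $\kappa'$, the generic fibers of $E$ and $E_2$ are stably birational to $T^+$ and to $T$, respectively. By Corollary~\ref{coro:Tplus}, the generic fiber of $E$ satisfies {\bf(SP$_p$)}.

Suppose that the generic fiber of $E_2$ satisfies {\bf(SP$_p$)} as well, with respect to an extension $\kappa''$. Taking a compositum, we may assume that $\kappa''\supseteq\kappa'$. Then $T$ is stably rational over $\kappa''$, by Theorem~\ref{theo:tori}(3).

The polynomial $R$, with $b_p=s_2$, has Galois group $\fS_p$ over $\bC(B)$. By Bertini's theorem applied to its splitting cover, it has the same group over $\kappa$. Its group over $\kappa''$ is then a normal subgroup of $\fS_p$ of index prime to $p$, and so contains $\fA_p$. This contradicts Theorem~\ref{theo:tori}(2). Lemma~\ref{lemm:mrc} now gives $[E]\neq[E_2]$.
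\end{proof}

\section{Proofs of the main results}
\label{sect:proofs}

Let $\cF$ be a family. For each $H\in\cF$ choose a primitive element of $L^H$ over $K$, and let $P_\cF$ be the product of the distinct minimal polynomials of these elements. A root of $P_\cF$ lies in $L^{H'}$ exactly when $H'$ is contained in its stabilizer, and the stabilizers of the roots are the members of $\cF$. Thus
\begin{equation}
\label{eqn:root}
P_\cF\text{ has a root in }L^{H'}\quad\Longleftrightarrow\quad H'\in\cF.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:lin}]
Let $Y$ be a faithful representation of $G$, and take $P=P_\cF$. Choose a countable algebraically closed field $k\subset\bC$ over which the data are defined. Choose a continuum of forms \eqref{eqn:Phi} whose coefficients, taken together, are algebraically independent over $k$. Let $X=X_\Phi$ for one of them.

If $H\in\cF$, then $X$ is $H$-birational to $Y\times\bP^N$, where $N=\dim(\cX_\Phi)$, by \eqref{eqn:root}, Proposition~\ref{prop:rat}, and Lemma~\ref{lemm:dict}. This proves (1). Taking $H$ trivial shows that $X$ is rational. Assertion (3) follows from Propositions~\ref{prop:rat} and~\ref{prop:SP} and Lemma~\ref{lemm:dict}.

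If $H\notin\cF$, then $X/H$ is not stably birational to $Y/H$, by Proposition~\ref{prop:main}. This proves (2). Given another of the chosen forms $\Phi'$, apply the same proposition over the algebraic closure of the field generated by $k$ and the coefficients of $\Phi'$. It shows that $X/H$ is not stably birational to $X_{\Phi'}/H$.

Finally, all these properties persist after multiplying $X$ by a projective space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:conj}]
For each nonempty $J\subseteq I\setminus\{0\}$, put
$$
\cF_J=\{H\subseteq G\mid J\text{ is not a union of $\approx_H$-classes}\}.
$$
By the axioms of a pattern, $\cF_J$ is a family. Let $\cX_J$ be the variety of Section~\ref{sect:join} for the polynomial $P_{\cF_J}$ and a form $\Phi_J$. We choose the coefficients of all the $\Phi_J$ to be jointly algebraically independent over a countable algebraically closed field $k$ of definition of the remaining data. Let $X_i$ be the $G$-variety associated with
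$$
\cX_i=\prod_{J\ni i}\cX_J\times\prod_{J\not\ni i}\bP_K^{\dim(\cX_J)}.
$$
Since $\cX_0$ is rational, we may take $X_0=Y\times\bP^N$. Each $\cX_i$ is retract rational over $K$, which gives (3).

Suppose that $i\approx_H j$. If $J$ contains exactly one of $i$ and $j$, then $H\in\cF_J$, so $\cX_J$ is rational over $L^H$. Hence $\cX_i$ and $\cX_j$ are birational over $L^H$, which gives (1).

Now suppose that $i\not\approx_H j$. After exchanging $i$ and $j$ if necessary, the class $J$ of $i$ does not contain $0$. Then $H\notin\cF_J$ and $j\notin J$. Write $\cX_i=\cX_J\times\cW$. The variety $\cW$ is rational over $L$, and it has a $K$-point because it is retract rational. Both $\cW$ and $\cX_j$ are defined over the algebraic closure of the field generated by $k$ and the coefficients of the $\Phi_{J'}$ with $J'\neq J$. Proposition~\ref{prop:main}, applied over this field, gives (2).
\end{proof}

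\begin{proof}[Proof of Corollary~\ref{corol:main}]
For (1), apply Theorem~\ref{theo:lin} to the family of proper subgroups. For (2), take $X=X_\Phi$ as in the proof of that theorem. Since $H$ is abelian and $Y$ is a representation, $L^H$ is purely transcendental over $\bC$. As $\bC(X/H)=L^H(\cX_\Phi)$, the assertions follow from Propositions~\ref{prop:rat} and~\ref{prop:main}.
\end{proof}

\end{document}
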